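\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Rbuco{\R^n\!\setminus\!\{0\}}
\def\D{\mathcal D}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\weak{\rightharpoonup}
\def\irn{\int_{\R^n}}

\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Radial Hardy--Rellich and Sobolev inequalities\\ by convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
We give short, self-contained proofs of Musina's theorems on weighted
inequalities of arbitrary order for radial functions. In a logarithmic
variable, each lower order derivative is a multiple of the convolution of the
highest one with a bounded probability density. This formula gives the
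Hardy--Rellich inequalities with their sharp constants. Together with the
equality case of Young's inequality for two numbers, it also gives the
existence of Sobolev extremals.
\end{abstract}

\section{Introduction}

This note is about the inequalities
\begin{equation}
\label{eq:lin}
\irn|x|^{\alpha}|\nabla^ku|^p\,dx\ge c_{\alpha,k,j,p}
\irn|x|^{\alpha-(k-j)p}|\nabla^ju|^p\,dx,
\qquad u\in C^k_{c,r}(\Rbuco),
\end{equation}
and about their Sobolev counterparts. Throughout, $n\ge2$ and $0\le j<k$ are
integers, $\alpha\in\R$ and $p>1$. The subscript $r$ restricts a space to its
radial functions, and $\nabla^{2m}=\Delta^m$,
$\nabla^{2m+1}=\nabla\Delta^m$.

The cases of lowest order go back to Hardy \cite{HLP} and Rellich \cite{Rel}.
Sharp constants for restricted ranges of the parameters appear in
\cite{DH}, \cite{Mit}, and for $k=p=2$ with any weight in \cite{GM},
\cite{CM}. The general radial problem was solved by Musina \cite{Mus}, who
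also proved that the Sobolev constants are achieved and found the extremals
in two cases. Our purpose is to reprove the five theorems in the introduction
of \cite{Mus}, under the same hypotheses, by a simpler argument. We quote
them with the numbering of the arXiv version.

For $0\le i,j<k$ put
\begin{equation}
\label{eq:lambda}
\sigma=\frac{n+\alpha}{p},\qquad
\lambda_i=\begin{cases}
k-i-\sigma&\text{for even $i$,}\\
n-1+k-i-\sigma&\text{for odd $i$,}
\end{cases}
\qquad \Lambda_j=\prod_{i=j}^{k-1}\lambda_i .
\end{equation}

\begin{Theorem}
\label{T:lin}
The largest constant for which (\ref{eq:lin}) holds is
$c_{\alpha,k,j,p}=|\Lambda_j|^p$.
\end{Theorem}

To compare with \cite{Mus}, let $H_\alpha=\sigma-1$ and
$\gamma_{\alpha,h}=(\sigma-h)(n-2+h-\sigma)$. Then
$\lambda_i\lambda_{i+1}=-\gamma_{\alpha,k-i}$ for even $i\le k-2$, and
$\lambda_{k-1}=-H_\alpha$ for odd $k$. Hence
$$
c_{\alpha,2m,0,p}=\prod_{h=1}^m|\gamma_{\alpha,2h}|^p,\qquad
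c_{\alpha,2m+1,0,p}=|H_\alpha|^p\prod_{h=1}^m|\gamma_{\alpha,2h+1}|^p,
$$
which is \cite[Theorem 1.1]{Mus}. The value
$c_{\alpha,2m,2m-1,p}=|n-\sigma|^p$ is \cite[Theorem 1.2]{Mus}.

We turn to the Sobolev inequalities. As in \cite{Mus}, we assume for these
that $c_{\alpha,k,0,p}>0$, that is, $\Lambda_0\neq0$. Let
$\D=\D^{k,p}_{\rm r}(\R^n;|x|^\alpha dx)$ be the completion of
$C^k_{c,r}(\Rbuco)$ in the norm $(\irn|x|^\alpha|\nabla^ku|^p\,dx)^{1/p}$.
Set $\beta_{h,q}=n-q(\sigma-h)$ and
\begin{equation}
\label{eq:S}
S_{k,q,j}(\alpha)=\inf_{u\in\D\setminus\{0\}}
\frac{\displaystyle\irn|x|^{\alpha}|\nabla^ku|^p\,dx}
{\displaystyle\Big(\irn|x|^{-\beta_{k-j,q}}|\nabla^ju|^q\,dx\Big)^{p/q}}\,.
\end{equation}
The next statement is \cite[Theorem 1.3]{Mus}.

\begin{Theorem}
\label{T:ext}
Let $\Lambda_0\ne0$, $q>p$ and $0\le j<k$. Then the infimum
$S_{k,q,j}(\alpha)$ is positive, and some $u\in\D$ achieves it.
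\end{Theorem}

For $j=k-1$ the Euler--Lagrange equation can be solved explicitly. Its weak
form requires that, for every $w\in\D$,
\begin{equation}
\label{eq:EL}
\irn\!|x|^\alpha|\nabla^ku|^{p-2}\nabla^ku\cdot\nabla^kw\,dx=
\irn\!|x|^{-\beta_{1,q}}|\nabla^{k-1}u|^{q-2}\nabla^{k-1}u\cdot\nabla^{k-1}w\,dx.
\end{equation}
We write $u_i$ for the radial profile of $\nabla^iu$. Thus
$\nabla^iu=u_i(|x|)$ for even $i$, and $\nabla^iu=u_i(|x|)\,x/|x|$ for odd $i$.

\begin{Theorem}
\label{T:uni}
Let $\Lambda_0\ne0$ and $q>p$, and put
\begin{equation}
\label{eq:const}
\lambda=\lambda_{k-1},\qquad \mu=\lambda\,\frac{q-p}{p-1},\qquad
C=\Big(\frac qp\,\frac{|p\lambda|^p}{(p-1)^{p-1}}\Big)^{\frac1{q-p}}.
\end{equation}
Up to sign and to the dilations $u(x)\mapsto\rho^{\sigma-k}u(\rho x)$,
$\rho>0$, equation (\ref{eq:EL}) has exactly one nontrivial solution
$U\in\D$. It achieves $S_{k,q,k-1}(\alpha)$, and it is determined by
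\begin{equation}
\label{eq:U}
U_{k-1}(r)=C\,r^{1-\sigma+\frac{\lambda}{p-1}}\,(1+r^\mu)^{\frac p{p-q}}.
\end{equation}
\end{Theorem}

The cases $k=1$ and $k=2$ are Theorems 1.4 and 1.5 of \cite{Mus}; we recover
their formulas at the end of Section \ref{S:explicit}. For $k=1$ the extremal
profile is due to Bliss \cite{Bl}; see also \cite{CW}.

\bigskip

In \cite{Mus}, Theorem \ref{T:lin} is obtained from Hardy's inequality, a
second order lemma and an induction that separates even and odd $k$. A
variant based on second order operators on the line is also indicated there.
A related iteration on homogeneous groups is carried out in \cite{Ng}. The
proof of Theorem \ref{T:ext} in \cite{Mus} uses equivalent norms on
$W^{k,p}(\R)$, Ekeland's principle, local compactness and a cut-off argument.

We keep three ideas from \cite{Mus}: the Emden--Fowler change of variable,
slowly varying test functions, and a conservation law. The change we make is
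to transform every derivative of $u$, and to invert the first order equations
that link consecutive ones. The result is the single formula of Lemma
\ref{L:kernel}. Its ingredients are classical: see \cite[Chapter IX]{HLP} for
Hardy's inequality as a bound for a homogeneous kernel, and \cite{HW} for
convolutions of one-sided exponentials. Section \ref{S:lin} derives Theorem
\ref{T:lin} from this formula, treating all $k$ and $j$ together and without
assuming Hardy's inequality.

The larger saving is in Section \ref{S:ext}, where the same formula reduces
Theorem \ref{T:ext} to finding a maximizer for a convolution operator.
Maximizers of convolutions were studied by Lieb \cite{Lie} and Pearson
\cite{Pe} for symmetric decreasing kernels, and by Kalachev and Sadov
\cite{KS} without symmetry. Our Proposition \ref{P:max} is a special case of
the theorem in \cite{KS}, but we prove it from scratch. We recentre a
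maximizing sequence in the usual way, as in \cite{Lie}, and we use a dual
sequence which is essentially the ``improving operator'' of \cite{KS}. The
tightness estimates that form the core of \cite{KS} are then replaced by the
equality case of $ab\le|a|^p/p+|b|^{p'}/p'$. Neither concentration
compactness nor the Brezis--Lieb lemma is needed. Finally, in Section
\ref{S:explicit} one integration proves Theorem \ref{T:uni} for every $k$.

\bigskip

{\small
\noindent{\bf Notation.}
Functions are real valued. We write $\|\cdot\|_q$ for the norm of $L^q(\R)$,
$q'=q/(q-1)$, $D=d/dt$, and $\omega_n$ for the area of the unit sphere of
$\R^n$. The expression $|a|^{q-2}a$ is $0$ at $a=0$. The only facts about
convolutions that we use are the elementary bounds
\begin{equation}
\label{eq:young}
\|K*f\|_p\le\|K\|_1\|f\|_p,\qquad \sup_\R|K*f|\le\|K\|_{p'}\|f\|_p .
\end{equation}
}

\section{Hardy--Rellich inequalities of any order}
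\label{S:lin}

Let $u\in C^k_{c,r}(\Rbuco)$. Its profiles satisfy $u_{i+1}=u_i'$ for even
$i$, and $u_{i+1}=u_i'+(n-1)u_i/r$ for odd $i$. Define
$$
g_i(t)=e^{(\sigma-k+i)t}\,u_i(e^t),\qquad 0\le i\le k.
$$
The map $u\mapsto g_0$ is a bijection onto $C^k_c(\R)$. The product rule and
polar coordinates give, for any $q\ge p$,
\begin{gather}
\label{eq:rec}
g_{i+1}=g_i'+\lambda_ig_i\qquad(0\le i<k),\\
\label{eq:norms}
\irn|x|^{-\beta_{k-i,q}}|\nabla^iu|^q\,dx=\omega_n\|g_i\|_q^q
\qquad(0\le i\le k).
\end{gather}
Since $-\beta_{h,p}=\alpha-hp$, inequality (\ref{eq:lin}) reads
$\|g_k\|_p^p\ge c_{\alpha,k,j,p}\|g_j\|_p^p$.

\begin{Lemma}
\label{L:kernel}
If $\Lambda_j\ne0$, there is a bounded probability density $K_j$ on $\R$,
independent of $u$, such that
\begin{equation}
\label{eq:conv}
\Lambda_j\,g_j=K_j*g_k .
\end{equation}
\end{Lemma}

\proof
For $\lambda\ne0$ let $E_\lambda(t)=|\lambda|e^{-\lambda t}$ if
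$\lambda t>0$, and $E_\lambda(t)=0$ otherwise. This is a bounded probability
density. For $g\in C^1_c(\R)$,
\begin{equation}
\label{eq:step}
E_\lambda*(g'+\lambda g)(t)
=-\lambda\int_0^\infty\frac{d}{ds}\Big[e^{-s}g\Big(t-\frac s\lambda\Big)\Big]ds
=\lambda g(t).
\end{equation}
Thus $\lambda_ig_i=E_{\lambda_i}*g_{i+1}$ for $j\le i<k$ by (\ref{eq:rec}),
and we take $K_j=E_{\lambda_j}*\dots*E_{\lambda_{k-1}}$.
\QED

\subsection{Proof of Theorem \ref{T:lin}}

Since $\|K_j\|_1=1$, (\ref{eq:conv}) and (\ref{eq:young}) give
$|\Lambda_j|\,\|g_j\|_p\le\|g_k\|_p$. This is trivially true also when
$\Lambda_j=0$.

For sharpness fix $\f\in C^\infty_c(\R)\setminus\{0\}$ and choose $u$ with
$g_0(t)=\f(\eps t)$. By (\ref{eq:rec}), $g_i(t)=\f_{i,\eps}(\eps t)$, where
$\f_{i,\eps}=\prod_{h<i}(\eps D+\lambda_h)\f$. Suppose that exactly $\ell$ of
the numbers $\lambda_0,\dots,\lambda_{j-1}$ vanish, and let $b$ be the product
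of the others. (For $j=0$ this means $\ell=0$, $b=1$.) As $\eps\to0^+$,
$$
\eps^{-\ell}\f_{j,\eps}\to b\,\f^{(\ell)}\ne0,\qquad
\eps^{-\ell}\f_{k,\eps}\to\Lambda_j\,b\,\f^{(\ell)}\qquad\text{in }L^p(\R).
$$
Hence
$\|g_k\|_p/\|g_j\|_p=\|\f_{k,\eps}\|_p/\|\f_{j,\eps}\|_p\to|\Lambda_j|$.
\QED

\section{Sobolev inequalities and their extremals}
\label{S:ext}

We first solve a maximization problem on the line, and then transfer the
result to $\D$.

\subsection{Convolution operators on $L^p(\R)$}

\begin{Proposition}
\label{P:max}
Let $1<p<q<\infty$ and let $K$ be a bounded probability density on $\R$. Then
$Tf=K*f$ defines a bounded operator $L^p(\R)\to L^q(\R)$ that attains its
norm.
\end{Proposition}

\proof
Boundedness follows from (\ref{eq:young}), and clearly $T\neq0$. Multiply $K$
by a constant so that $\|T\|=1$. The adjoint $T^*:L^{q'}\to L^{p'}$ also has
norm $1$, and it is the convolution with $K(-t)$.

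Take $f_h$ with $\|f_h\|_p=1$ such that $w_h=Tf_h$ satisfies
$\|w_h\|_q\to1$. Since
$$
\|w_h\|_q^q\le\|K\|_1^p\,\sup_\R|w_h|^{q-p},
$$
we can translate each $f_h$ so that $\liminf|w_h(0)|>0$. Along a subsequence,
$f_h\weak f$ in $L^p$, with $\|f\|_p\le1$. As $K\in L^{p'}$, the functions
$w_h$ are uniformly bounded and converge to $w=Tf$ at every point. In
particular $w(0)\ne0$, so $f\ne0$. As $K\in L^1$, the functions
$$
v_h=T^*(|w_h|^{q-2}w_h)
$$
are uniformly bounded too, and they converge pointwise to
$v=T^*(|w|^{q-2}w)$ by dominated convergence. Moreover
$\|v_h\|_{p'}\le\|w_h\|_q^{q-1}\le1$ and $\int_\R f_hv_h\,dt=\|w_h\|_q^q$.

By Young's inequality,
$$
Y(a,b)=\frac{|a|^p}{p}+\frac{|b|^{p'}}{p'}-ab\ge0,
$$
and equality forces $ab=|a|^p$. On any bounded interval $I$ we have
$v_h\to v$ strongly in $L^{p'}(I)$ and $f_h\weak f$ weakly in $L^p(I)$.
Therefore
$$
\int_IY(f,v)\,dt\le\liminf_{h\to\infty}\int_\R Y(f_h,v_h)\,dt
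\le\lim_{h\to\infty}\big(1-\|w_h\|_q^q\big)=0.
$$
It follows that $fv=|f|^p$ almost everywhere, and so
$$
\|f\|_p^p=\int_\R fv\,dt=\|Tf\|_q^q\le\|f\|_p^q .
$$
Since $0<\|f\|_p\le1$ and $q>p$, this gives $\|f\|_p=1$ and $\|Tf\|_q=1$.
\QED

\subsection{The space $\D$ and the proof of Theorem \ref{T:ext}}

From now on $\Lambda_0\ne0$, so that no $\lambda_i$ vanishes.

\begin{Lemma}
\label{L:space}
The map $u\mapsto g_k$ extends to an isomorphism from $\D$ onto $L^p(\R)$.
For $u\in\D$ the functions $g_0,\dots,g_{k-1}$ are continuous, bounded and in
$L^p(\R)$. Formulas (\ref{eq:rec}), (\ref{eq:norms}) and (\ref{eq:conv})
remain valid, the first one in the sense of distributions.
\end{Lemma}

\proof
By (\ref{eq:norms}) the map is a multiple of an isometry, so we must show
that its range is dense. If $\psi\in L^{p'}(\R)$ annihilates the range, then
$\prod_{i<k}(\lambda_i-D)\psi=0$ in the sense of distributions. Thus $\psi$
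is a linear combination of functions $t^\ell e^{\lambda_it}$, and such a
combination belongs to $L^{p'}(\R)$ only if it is zero. Density follows from
the Hahn--Banach theorem.

Along a Cauchy sequence in $C^k_{c,r}(\Rbuco)$, the functions $g_k$ converge
in $L^p$. By (\ref{eq:conv}) and (\ref{eq:young}), each $g_i$ with $i<k$ then
converges in $L^p$ and uniformly. So the sequence and its derivatives
$\nabla^i$, $i\le k$, converge in $L^p_{\rm loc}(\Rbuco)$ to a function $u$
and to its distributional derivatives. The remaining claims follow by passing
to the limit.
\QED

\noindent{\bf Proof of Theorem \ref{T:ext}.}
By Lemma \ref{L:space}, the quotient in (\ref{eq:S}) equals
$$
\omega_n^{1-p/q}\,|\Lambda_j|^p\,\frac{\|g_k\|_p^p}{\|K_j*g_k\|_q^p},
$$
and $g_k$ runs over all of $L^p(\R)\setminus\{0\}$. By Proposition
\ref{P:max}, its infimum is positive and achieved.
\QED

\section{Explicit extremals}
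\label{S:explicit}

Again we begin on the line. Let $\lambda\neq0$, $\mu$ and $C$ be as in
(\ref{eq:const}), and put
$$
G(t)=C\,e^{\frac{\lambda t}{p-1}}\,(1+e^{\mu t})^{\frac p{p-q}}.
$$

\begin{Lemma}
\label{L:ode}
Let $g\in L^p(\R)\cap L^q(\R)$ be continuous and not identically zero, and
let $\psi\in L^{p'}(\R)$. Suppose that, in the sense of distributions,
\begin{equation}
\label{eq:sys}
g'+\lambda g=|\psi|^{p'-2}\psi,\qquad -\psi'+\lambda\psi=|g|^{q-2}g .
\end{equation}
Then $g=\pm G(\cdot-t_0)$ for some $t_0\in\R$.
\end{Lemma}

\proof
The second equation shows that $\psi\in C^1$, and then the first one shows
that $g\in C^1$. Put $A=|g|^q/q$ and $B=|\psi|^{p'}/p'$. The function
$\lambda g\psi-A-B$ is integrable, and its derivative vanishes by
(\ref{eq:sys}). Hence
\begin{equation}
\label{eq:energy}
\lambda g\psi=A+B.
\end{equation}
Let $I$ be a component of $\{g\ne0\}$. On $I$ we have $\psi\ne0$ by
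(\ref{eq:energy}), and $z=A/B$ satisfies
$$
\frac{z'}{z}=q\,\frac{g'}{g}-p'\,\frac{\psi'}{\psi}
=-\lambda(q+p')+qp'\,\frac{A+B}{g\psi}=\lambda(qp'-q-p')=\mu .
$$
So $z=e^{\mu(t-t_0)}$ on $I$, for some $t_0$. Now write (\ref{eq:energy}) as
$|\lambda g\psi|=(1+z)B$ and raise it to the power $p$. Using
$|\psi|^p=(p'B)^{p-1}$ and $B=|g|^q/(qz)$, we get
$$
|g|^{q-p}=q\,(p')^{p-1}|\lambda|^p\,\frac{z}{(1+z)^p},
$$
that is, $|g|=G(\cdot-t_0)$ on $I$. Since $G$ never vanishes, $I$ has no
finite endpoint. Thus $I=\R$.
\QED

\noindent{\bf Proof of Theorem \ref{T:uni}.}
Let $u\in\D\setminus\{0\}$ solve (\ref{eq:EL}), and put $g=g_{k-1}$,
$\psi=|g_k|^{p-2}g_k$. The first equation in (\ref{eq:sys}) is
(\ref{eq:rec}); it shows in particular that $g\not\equiv0$. Given
$\eta\in C^\infty_c(\R)$, Lemma \ref{L:space} provides $w\in\D$ whose
transform of order $k$ is $\eta'+\lambda\eta$. By (\ref{eq:conv}) and
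(\ref{eq:step}), its transform of order $k-1$ is $\eta$. With this $w$,
equation (\ref{eq:EL}) becomes
$$
\int_\R\psi\,(\eta'+\lambda\eta)\,dt=\int_\R|g|^{q-2}g\,\eta\,dt,
$$
which is the second equation in (\ref{eq:sys}). Lemma \ref{L:ode} gives
$g=\pm G(\cdot-t_0)$. The dilations in the statement preserve (\ref{eq:EL})
and (\ref{eq:S}), and they translate $g$ by $\log\rho$. So we may normalize
$g=G$, which is (\ref{eq:U}). As $g$ determines $g_k$, and hence $u$,
uniqueness is proved.

By Theorem \ref{T:ext}, $S_{k,q,k-1}(\alpha)$ has a minimizer. It satisfies
(\ref{eq:EL}) with a positive Lagrange multiplier, and since $q\ne p$ a
multiple of it solves (\ref{eq:EL}). Thus the solution $U$ exists and is a
minimizer.
\QED

It remains to spell out the first two cases. If $k=1$, the hypothesis is
$\alpha\ne p-n$, we have $p\lambda=p-n-\alpha$, and (\ref{eq:U}) becomes
$$
U(r)=C\,(1+r^{-\mu})^{\frac p{p-q}}.
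$$
This is the formula of \cite[Theorem 1.4]{Mus}. If $k=2$, the hypothesis is
$\alpha\notin\{2p-n,np-n\}$, we have $p\lambda=np-n-\alpha$, and
(\ref{eq:U}) becomes
$$
U'(r)=C\,r^{1-\frac{\alpha}{p-1}}(1+r^\mu)^{\frac p{p-q}}.
$$
By Lemma \ref{L:space}, $r^{\sigma-2}U(r)$ is bounded. Hence
$U(r)=\int_0^rU'(s)\,ds$ if $\alpha<2p-n$, and
$U(r)=-\int_r^\infty U'(s)\,ds$ if $\alpha>2p-n$. Up to the immaterial sign,
these are the formulas of \cite[Theorem 1.5]{Mus}.

\end{document}
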